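\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{proof}{\par\noindent\emph{Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title{A Short Proof of Ionization for Time-periodic\\ Point Interactions in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a quantum particle in \(\R^3\) driven by a point interaction of periodic strength \(\alpha(t)\). Correggi, Dell'Antonio, Figari and Mantile showed that, under a genericity condition on the Fourier coefficients of \(\alpha\), the survival amplitude of the bound state is \(O(t^{-3/2})\) and every state is a scattering state. We give a short proof of these results under the same hypotheses. It uses the Fredholm alternative, H\"older's inequality and a Laplace inversion along the line \(\Re p=1/t\). One argument covers all means and all frequencies, and it also gives a pointwise bound on the wave function.
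\end{abstract}

\section{Introduction}

Let a particle evolve under a Hamiltonian \(H_{\alpha(t)}\), given by the Laplacian in \(\R^3\) with a zero-range interaction at the origin whose strength is periodic in time. The question of ionization is whether the particle eventually escapes. In its weak form it concerns the initial bound state \(\varphi\), and asks whether the survival amplitude \(\theta(t)=(\varphi,U(t,0)\varphi)\) tends to zero, \(U\) being the propagator. In its strong form it asks whether every \(\Psi\in L^2(\R^3)\) is a scattering state, that is, whether
\begin{equation}\label{Ioni}
\lim_{t\to\infty}\frac1t\int_0^t d\tau\int_{|x|\le R}d^3x\,\big|\big(U(\tau,0)\Psi\big)(x)\big|^2=0
\qquad\text{for all } R>0 .
\end{equation}

Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} proved ionization for the one-dimensional model under a genericity condition on the Fourier coefficients of the forcing, and showed that it can fail without that condition. The three-dimensional theorem, with the rate \(\theta(t)=O(t^{-3/2})\), is due to Correggi, Dell'Antonio, Figari and Mantile \cite{CDFM}. Related models are treated in \cite{CD,BCT}, and regular periodic potentials in \cite{CCL,GJY}.

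The proof in \cite{CDFM} determines the singularities of the Laplace transform of the charge \(q(t)\), the coefficient of the singular part of the wave function. It distinguishes three signs of the mean of \(\alpha\), and resonant from non-resonant frequencies. Auxiliary systems are used to remove apparent poles and to expand the solution at its branch points. The inversion contour is then pushed into the left half plane, and the strong form of ionization requires a further argument. Borrelli, Carlone and Tentarelli \cite[Sect.~1.2]{BCT} point out that the analysis in the left half plane is hard to make rigorous unless the forcing is monochromatic.

None of these steps is needed here. We write the transformed equation in a form whose coefficients have no poles, and solve it on the whole closed right half plane (Section 3.1). We differentiate it twice, which bounds the second derivative of the solution by \(|p|^{-3/2}\) (Section 3.2). Inverting along \(\Re p=1/t\) then gives
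\[
|q(t)|\le C\,t^{-3/2},\qquad |\Psi_t(x)|\le C\big(|x|+|x|^{-1}\big)\,t^{-3/2}
\]
for the bound state and for a dense set of data. Both forms of ionization follow at once (Section 3.3).

Several ingredients come from earlier work. The reduction to a system of equations indexed by \(\Z\), the use of the Fredholm alternative, and the uniqueness argument of Proposition \ref{Kernel} are from \cite{CCLR}, and were adapted to this model in \cite{CDFM}. A single uniqueness condition on a closed half plane also underlies \cite{CCL}. Deducing time decay from derivatives of a resolvent goes back to Jensen and Kato \cite{JK}; see \cite{GJY} for periodic potentials. The choice \(\Re p=1/t\) is the analogue of the classical Cauchy estimate on a circle of radius \(1-1/n\). For constant \(\alpha\), weighted dispersive bounds are proved in \cite{DPT}. Our contribution is the way these tools are combined, in particular the estimates of Section 3.2, which replace the study of the singularities.

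\section{The model}

Let \(H_0=-\Delta\) and \(\mathcal G(x)=e^{-|x|}/(4\pi|x|)\). For \(a\in\R\) the point interaction \(H_a\) is defined by (see \cite{AGHH})
\begin{gather*}
\mathcal D(H_a)=\Big\{\phi+q\,\mathcal G \;\Big|\; \phi\in H^2(\R^3),\ q\in\mathbb C,\ \phi(0)=\big(a+\tfrac1{4\pi}\big)q\Big\},\\
(H_a+1)(\phi+q\,\mathcal G)=(H_0+1)\phi .
\end{gather*}
If \(a<0\), it has the normalized bound state \(\varphi_a(x)=\sqrt{2|a|}\,e^{4\pi a|x|}/|x|\).

The strength is a real function of period \(T=2\pi/\omega\) such that
\begin{equation}\label{Conditions}
\alpha(t)=\sum_{n\in\Z}\alpha_n e^{-in\omega t},\qquad \{\alpha_n\}\in\ell_1(\Z),\qquad \alpha_{-n}=\alpha_n^* .
\end{equation}
It is called \emph{generic} if
\begin{equation}\label{Genericity}
(1,0,0,\dots)\in\overline{\mathrm{span}}\,\big\{(\alpha_{j+1},\alpha_{j+2},\dots)\;\big|\; j\ge0\big\}.
\end{equation}
We take the closure in \(\ell_2(\mathbb N)\), as in \cite{CCLR}; the condition with closure in \(\ell_1(\mathbb N)\) implies this one. Every non-constant trigonometric polynomial is generic.

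We call an initial datum \(\Psi\) \emph{admissible} if \(\Psi\in C_0^\infty(\R^3\setminus\{0\})\), or if \(\alpha(0)<0\) and \(\Psi=\varphi_{\alpha(0)}\). In both cases
\[
N(\Psi)\equiv\int_{\R^3}d^3x\,\rho(x)\,|\Psi(x)|<\infty,\qquad \rho(x)\equiv|x|+|x|^{-1}.
\]
Let \(U_0(t)=e^{-iH_0t}\), with kernel \(U_0(t;x)\), and put \(f_\Psi(t)=(U_0(t)\Psi)(0)\).

Our starting point is the standard description of the dynamics \cite{SY,Y}, which is also the starting point of \cite{CDFM}. The family \(H_{\alpha(t)}\) generates a unitary propagator \(U(t,s)\), with \(U(t+T,s+T)=U(t,s)\). For admissible \(\Psi\), the state \(\Psi_t=U(t,0)\Psi\) is given, as a distribution in \(x\), by
\begin{equation}\label{State}
\Psi_t(x)=\big(U_0(t)\Psi\big)(x)+i\int_0^t d\tau\,q(\tau)\,U_0(t-\tau;x),
\end{equation}
where the charge \(q\) is the unique locally integrable solution of
\begin{equation}\label{Charge}
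q(t)+4\sqrt{\pi i}\int_0^t d\tau\,\frac{\alpha(\tau)q(\tau)}{\sqrt{t-\tau}}
=4\sqrt{\pi i}\int_0^t d\tau\,\frac{f_\Psi(\tau)}{\sqrt{t-\tau}} .
\end{equation}
No other result about the model will be used.

We write \(\tilde u(p)=\int_0^\infty dt\,e^{-pt}u(t)\). For \(\Re p\ge0\) we set
\[
\lambda(p)=e^{-i\pi/4}\sqrt p,\qquad
h_\Psi(p)=\int_{\R^3}d^3x\,\frac{e^{-\lambda(p)|x|}}{|x|}\,\Psi(x),
\]
with the principal square root. Then \(\lambda^2=-ip\), and
\begin{equation}\label{Signs}
\Re\lambda(p)\ge0,\qquad \Im\lambda(p)\le0,\qquad \Im\lambda(p)=0\iff p\in i[0,\infty).
\end{equation}
Finally we fix \(b=2+(4\pi\sup|\alpha|)^2\).

\begin{pro}\label{Transform}
Let \(\Psi\) be admissible. Then \(\tilde f_\Psi=-ih_\Psi/(4\pi)\) for \(\Re p>0\). The charge is continuous on \((0,\infty)\), the function \(e^{-(b-1)t}q(t)\) is bounded, and for \(\Re p>b-1\)
\begin{equation}\label{Laplace}
\lambda(p)\,\tilde q(p)+4\pi\sum_{k\in\Z}\alpha_k\,\tilde q(p+i\omega k)=-i\,h_\Psi(p).
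\end{equation}
\end{pro}

\begin{proof}
For smooth \(\Psi\), the function \(f_\Psi(t)=(2\pi)^{-3/2}\int d^3k\,e^{-ik^2t}\hat\Psi(k)\) is bounded, and Fubini's theorem gives
\[
\tilde f_\Psi(p)=\frac1{(2\pi)^{3/2}}\int d^3k\,\frac{\hat\Psi(k)}{p+ik^2}
=-i\big((H_0+\lambda^2)^{-1}\Psi\big)(0)=-\frac{i\,h_\Psi(p)}{4\pi}.
\]
For the bound state, with \(\kappa=4\pi|\alpha(0)|\), the function \(f_\Psi\) is a multiple of
\[
\int_0^\infty dk\,\frac{k^2e^{-ik^2t}}{k^2+\kappa^2}
=\frac12\sqrt{\frac{\pi}{it}}-\kappa^2\int_0^\infty dk\,\frac{e^{-ik^2t}}{k^2+\kappa^2}.
\]
The first term has Laplace transform \(\int_0^\infty dk\,(p+ik^2)^{-1}\), so the formula for \(\tilde f_\Psi\) holds again.

In both cases \(f_\Psi=O(1+t^{-1/2})\), so the right side of (\ref{Charge}) is continuous for \(t>0\) and is \(O(1+t^{1/2})\). On continuous functions normed by \(\sup_{t>0}e^{-(b-1)t}|q(t)|\), the integral operator on the left has norm at most \(4\pi\sup|\alpha|/\sqrt{b-1}<1\). This gives the claims on \(q\). Since \(4\sqrt{\pi i}\,t^{-1/2}\) has Laplace transform \(4\pi/\lambda(p)\), transforming (\ref{Charge}) yields (\ref{Laplace}).
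\end{proof}

\section{The case of arbitrary mean and frequency}

Throughout this section we assume (\ref{Conditions}) and (\ref{Genericity}). The letter \(C\) denotes constants that depend only on \(\alpha\) and \(\omega\), and \(\|\cdot\|_r\) is the norm of \(\ell_r=\ell_r(\Z)\).

Boldface denotes sampling along \(p+i\omega\Z\). Thus \(\bl(p)\), \(\bh_\Psi(p)\) and \(\bq(p)\) are the sequences with entries
\[
\lambda_n(p)=\lambda(p+i\omega n),\qquad h_\Psi(p+i\omega n),\qquad \tilde q(p+i\omega n).
\]
Products of sequences are taken entry by entry. Put
\[
(Vu)_n=4\pi\sum_{k\in\Z}\alpha_{k-n}u_k,\qquad A(p)u=\bl(p)\,u+Vu .
\]
By (\ref{Conditions}), \(V\) is bounded on every \(\ell_r\), \(1\le r\le\infty\), and self-adjoint on \(\ell_2\). For \(\Re p>b-1\) the sequence \(\bq(p)\) is bounded, and (\ref{Laplace}) reads
\begin{equation}\label{System}
A(p)\,\bq(p)=-i\,\bh_\Psi(p).
\end{equation}
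All estimates will be made on the rectangle
\[
\mathcal I=\{p\mid 0\le\Re p\le b,\ |\Im p|\le\omega/2\}.
\]

\subsection{Solvability up to the imaginary axis}

Genericity is used only in the following statement, whose proof is the argument of \cite{CCLR} applied to the full system.

\begin{pro}\label{Kernel}
If \(\Re p\ge0\), \(u\in\ell_2\) and \(A(p)u=0\), then \(u=0\).
\end{pro}

\begin{proof}
Since \(\bl u=-Vu\in\ell_2\), we may take the scalar product with \(u\):
\begin{equation}\label{Form}
\sum_{n\in\Z}\lambda_n(p)\,|u_n|^2+(u,Vu)=0 .
\end{equation}
The second term is real. By (\ref{Signs}), \(\Im\lambda_n\le0\) for all \(n\), with strict inequality for all sufficiently negative \(n\). Hence \(u_n=0\) for all sufficiently negative \(n\).

If \(u\ne0\), there is therefore a least \(m\) with \(u_m\ne0\). The equations of index \(m-1-j\), \(j\ge0\), reduce to
\[
\sum_{l\ge1}\alpha_{j+l}\,u_{m-1+l}=0 .
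\]
So the bounded functional \(c\mapsto\sum_{l\ge1}c_l\,u_{m-1+l}\) on \(\ell_2(\mathbb N)\) vanishes on the closed span in (\ref{Genericity}). Evaluating it at \((1,0,0,\dots)\) gives \(u_m=0\), a contradiction.
\end{proof}

We shall repeatedly use the following case of H\"older's inequality: multiplication by a sequence in \(\ell_3\) maps each space of the chain
\begin{equation}\label{Chain}
\ell_\infty\longrightarrow\ell_3\longrightarrow\ell_{3/2}\longrightarrow\ell_1
\end{equation}
into the next one. The inverse of \(A(p)\) has the same property.

\begin{pro}\label{Inverse}
For \(\Re p\ge0\) and \(g\in\ell_\infty\), the equation \(A(p)u=g\) has exactly one solution \(u\in\ell_\infty\). The solution operator is an analytic function of \(p\) for \(\Re p>0\), with values in the bounded operators on \(\ell_\infty\). For \(p\in\mathcal I\),
\begin{equation}\label{Gain}
\|u\|_3\le C\|g\|_\infty,\qquad \|u\|_{3/2}\le C\|g\|_3,\qquad \|u\|_1\le C\|g\|_{3/2}.
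\end{equation}
\end{pro}

\begin{proof}
Let \(B(p)\) be multiplication by the sequence \((1+\lambda_n(p))^{-1}\). Since \(\Re\lambda_n\ge0\), its entries are continuous in \(p\), and they are \(O\big((1+|n|)^{-1/2}\big)\) locally uniformly in \(p\). So this sequence is an \(\ell_3\)-valued function, continuous for \(\Re p\ge0\) and analytic for \(\Re p>0\). The equation \(A(p)u=g\) is equivalent to
\[
\big(1+\mathcal L(p)\big)u=B(p)g,\qquad \mathcal L(p)\equiv B(p)(V-1).
\]
On every \(\ell_r\), \(1\le r\le\infty\), the operator \(B(p)\) is a norm limit of finite rank operators. Hence \(\mathcal L(p)\) is compact there.

If \(u\in\ell_\infty\) and \(u=-\mathcal Lu\), then \(u=\mathcal L^2u\in\ell_{3/2}\subset\ell_2\) by (\ref{Chain}), and Proposition \ref{Kernel} gives \(u=0\). By the Fredholm alternative, \(1+\mathcal L(p)\) is invertible on every \(\ell_r\). The inverse is analytic for \(\Re p>0\) and norm continuous for \(\Re p\ge0\), hence bounded on the compact set \(\mathcal I\). Now (\ref{Gain}) follows from \(u=(1+\mathcal L)^{-1}Bg\) and (\ref{Chain}).
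\end{proof}

The entries of \(\bh_\Psi(p)\) are analytic and bounded by \(N(\Psi)\) for \(\Re p>0\), so \(\bh_\Psi\) is an analytic \(\ell_\infty\)-valued function. Hence so is the bounded solution of (\ref{System}). By uniqueness, its \(n\)-th entry equals \(\tilde q(p+i\omega n)\) when \(\Re p>b-1\). Its entry of index \(0\) therefore continues \(\tilde q\) analytically to \(\Re p>0\), and by the identity theorem the other entries are the translates of this continuation. We keep the notation \(\tilde q\), \(\bq\) for the continued functions.

\subsection{Behavior of the derivatives near \(p=0\)}

Primes denote derivatives in \(p\).

\begin{pro}\label{Derivatives}
Let \(\Psi,\Phi\) be admissible, and let \(q\) be the charge of \(\Psi\). For \(p\in\mathcal I\) with \(\Re p>0\),
\[
\|\bq''\|_1\le C N(\Psi)\,|p|^{-3/2},\qquad
\|(\bh_\Phi\,\bq)''\|_1\le C N(\Phi)N(\Psi)\,|p|^{-3/2}.
\]
\end{pro}

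\begin{proof}
By linearity we may take \(N(\Psi)=N(\Phi)=1\). On \(\mathcal I\) we have \(|\lambda_0|^2=|p|\le C\), and \(|\lambda_n|^2\ge\omega|n|/2\) for \(n\ne0\). Hence \(\|1/\bl\|_3\le C|p|^{-1/2}\). Since \(\lambda'=-i/(2\lambda)\) and \(\lambda''=1/(4\lambda^3)\),
\begin{equation}\label{Lambda}
\|\bl'\|_3\le C|p|^{-1/2},\qquad \|\bl''\|_1\le C|p|^{-3/2}.
\end{equation}
Let \(h\) be either \(h_\Psi\) or \(h_\Phi\). We differentiate under the integral sign, using \(|e^{-\lambda|x|}|\le1\) and the fact that \(|x|^{-1}\), \(1\) and \(|x|\) are at most \(\rho(x)\). This gives \(|h|\le1\), \(|h'|\le|\lambda'|\) and \(|h''|\le|\lambda'|^2+|\lambda''|\). Therefore
\begin{equation}\label{Source}
\|\bh\|_\infty\le1,\qquad \|\bh'\|_3\le C|p|^{-1/2},\qquad \|\bh''\|_{3/2}\le C|p|^{-3/2}.
\end{equation}

The sequences \(\bq,\bq',\bq''\) are bounded. Differentiating (\ref{System}) entry by entry, we find
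\[
A\bq=-i\bh_\Psi,\qquad A\bq'=-i\bh_\Psi'-\bl'\bq,\qquad A\bq''=-i\bh_\Psi''-2\bl'\bq'-\bl''\bq .
\]
We apply the three bounds (\ref{Gain}) to these three equations in turn. Since \(\|\cdot\|_r\) decreases with \(r\), (\ref{Lambda}) and (\ref{Source}) give
\begin{align*}
\|\bq\|_3&\le C\|\bh_\Psi\|_\infty\le C,\\
\|\bq'\|_{3/2}&\le C\big(\|\bh_\Psi'\|_3+\|\bl'\|_3\|\bq\|_3\big)\le C|p|^{-1/2},\\
\|\bq''\|_1&\le C\big(\|\bh_\Psi''\|_{3/2}+\|\bl'\|_3\|\bq'\|_{3/2}+\|\bl''\|_1\|\bq\|_3\big)\le C|p|^{-3/2}.
\end{align*}
Finally, by the Leibniz rule and H\"older's inequality,
\[
\|(\bh_\Phi\bq)''\|_1\le\|\bh_\Phi''\|_{3/2}\|\bq\|_3+2\|\bh_\Phi'\|_3\|\bq'\|_{3/2}+\|\bh_\Phi\|_\infty\|\bq''\|_1\le C|p|^{-3/2}.
\]
\end{proof}

A bound of this kind is all that is needed for decay in time.

\begin{lem}\label{Inversion}
Let \(u\) be continuous on \((0,\infty)\), with \(e^{-(b-1)t}u(t)\) bounded. Suppose that \(\tilde u\) extends analytically to \(\Re p>0\), and that
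\[
\sum_{n\in\Z}|\tilde u''(p+i\omega n)|\le M|p|^{-3/2}\qquad\text{for } p\in\mathcal I,\ \Re p>0 .
\]
Then \(|u(t)|\le CM\,t^{-3/2}\) for \(t\ge1\).
\end{lem}

\begin{proof}
Cutting a vertical line into segments of length \(\omega\), we get for \(0<\sigma\le b\)
\begin{equation}\label{Line}
\int_\R dy\,|\tilde u''(\sigma+iy)|\le M\int_{-\omega/2}^{\omega/2}\frac{dy}{(\sigma^2+y^2)^{3/4}}\le CM\sigma^{-1/2}.
\end{equation}
As \(\tilde u''\) is the transform of \(t^2u(t)\), Fourier inversion gives, for \(\sigma=b\),
\[
t^2u(t)=\frac1{2\pi i}\int_{\Re p=\sigma}dp\;e^{pt}\,\tilde u''(p).
\]
By (\ref{Line}), \(\tilde u''\) is integrable over the strip \(1/t\le\Re p\le b\). So its \(L^1\) norms on horizontal cross-sections tend to zero along some sequences of heights going to \(\pm\infty\), and Cauchy's theorem allows us to take \(\sigma=1/t\). On that line \(|e^{pt}|=e\), and (\ref{Line}) gives \(t^2|u(t)|\le CM\,t^{1/2}\).
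\end{proof}

\subsection{Decay and complete ionization}

\begin{teo}\label{Decay}
Assume (\ref{Conditions}) and (\ref{Genericity}). For every admissible \(\Psi\) and every \(t\ge1\),
\[
|q(t)|\le C N(\Psi)\,t^{-3/2},\qquad
|\Psi_t(x)|\le C N(\Psi)\,\rho(x)\,t^{-3/2}\quad\text{for a.e. } x .
\]
\end{teo}

\begin{proof}
The first bound follows from Proposition \ref{Derivatives} and Lemma \ref{Inversion}.

For the second, take \(\Phi\in C_0^\infty(\R^3\setminus\{0\})\). By (\ref{State}),
\[
w(t)\equiv\int d^3x\,\Phi(x)\big(\Psi_t-U_0(t)\Psi\big)(x)=i\int_0^t d\tau\,q(\tau)\,f_\Phi(t-\tau).
\]
Since \(f_\Phi\) is bounded and continuous, \(w\) is continuous and \(O(e^{(b-1)t})\). By Proposition \ref{Transform}, \(\tilde w=h_\Phi\,\tilde q/(4\pi)\). Proposition \ref{Derivatives} and Lemma \ref{Inversion} now give
\[
|w(t)|\le CN(\Psi)\,t^{-3/2}\int d^3x\,\rho(x)|\Phi(x)| .
\]
As \(\Phi\) is arbitrary, \(|\Psi_t-U_0(t)\Psi|\le CN(\Psi)\,\rho\,t^{-3/2}\) almost everywhere. The free term obeys the same bound, because \(|U_0(t)\Psi|\le(4\pi t)^{-3/2}\|\Psi\|_{L^1}\) and \(\rho\ge1\).
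\end{proof}

\begin{cor}\label{Survival}
Assume (\ref{Conditions}), (\ref{Genericity}) and \(\alpha(0)<0\). Then the survival amplitude of \(\varphi=\varphi_{\alpha(0)}\) satisfies \(|\theta(t)|\le C\,t^{-3/2}\) for \(t\ge1\).
\end{cor}

\begin{proof}
Integrating the pointwise bound of Theorem \ref{Decay} against \(\varphi\) gives \(|\theta(t)|\le CN(\varphi)^2\,t^{-3/2}\).
\end{proof}

In \cite{CDFM} the bounds on \(q\) and \(\theta\) are stated as a multiple of \(t^{-3/2}\) plus an exponentially decaying remainder. For large \(t\) this is equivalent to the form given here.

\begin{teo}\label{Scattering}
Assume (\ref{Conditions}) and (\ref{Genericity}). For every \(\Psi\in L^2(\R^3)\) and every \(R>0\),
\[
\lim_{t\to\infty}\|U(t,0)\Psi\|_{L^2(|x|\le R)}=0 .
\]
In particular (\ref{Ioni}) holds, so every state is a scattering state.
\end{teo}

\begin{proof}
The weight \(\rho\) is square integrable on balls, so Theorem \ref{Decay} proves the claim for \(\Psi\in C_0^\infty(\R^3\setminus\{0\})\). These functions are dense in \(L^2(\R^3)\), and \(U(t,0)\) is unitary.
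\end{proof}

The Floquet operator \(K=-i\partial_t+H_{\alpha(t)}\) is the self-adjoint generator of the group \((e^{-isK}F)(t)=U(t,t-s)F(t-s)\) on \(L^2(\R/T\Z;L^2(\R^3))\).

\begin{cor}\label{Floquet}
Assume (\ref{Conditions}) and (\ref{Genericity}). Then \(K\) has no eigenvalues.
\end{cor}

\begin{proof}
Let \(KF=EF\) with \(F\neq0\). Taking \(s=T\), we find a time \(t\) such that \(F(t)\ne0\) and \(U(t,t-T)F(t)=e^{-iET}F(t)\). By periodicity, \(\Psi=U(0,t)F(t)\) then satisfies \(U(nT,0)\Psi=e^{-inET}\Psi\) for all \(n\). Theorem \ref{Scattering} forces \(\Psi=0\), a contradiction.
\end{proof}

\noindent\textbf{Remark:} As observed in \cite{CDFM}, a non-negative strength needs no genericity condition. Suppose that \(\alpha\ge0\) and \(\alpha\not\equiv0\). Then
\[
(u,Vu)=\frac{4\pi}T\int_0^T dt\,\alpha(t)\Big|\sum_n u_ne^{in\omega t}\Big|^2\ge0 .
\]
The real and imaginary parts of (\ref{Form}), together with (\ref{Signs}), give \((u,Vu)=0\) and \(\lambda_nu_n=0\) for all \(n\). At most one \(\lambda_n\) vanishes, so \(u\) has at most one non-zero entry \(u_m\). Then \(0=(u,Vu)=4\pi\alpha_0|u_m|^2\) with \(\alpha_0>0\), and so \(u=0\). Thus Proposition \ref{Kernel} holds in this case too, and with it Theorems \ref{Decay} and \ref{Scattering} and Corollary \ref{Floquet}.

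\section{Conclusions and Perspectives}

The results of Section 3.3 contain the decay and ionization theorems of \cite{CDFM} for all three signs of the mean and for all frequencies. They add a pointwise bound on the wave function, with explicit dependence on the initial datum.

The proof shows that, given (\ref{Conditions}), everything follows from the injectivity of \(A(p)\) on \(\ell_2\) for \(\Re p\ge0\). Genericity and positivity are two ways to secure this property, and any other criterion for it would yield the same conclusions. Since the argument never crosses the imaginary axis, it does not locate the resonances that govern the decay at intermediate times.

\end{document}
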